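\documentclass[preprint,nofootinbib,aps,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title{Sum rules, $0\nu\beta\beta$, lepton flavor violation and TeV-scale leptogenesis in an exactly solvable modular left-right asymmetric model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weight-zero polyharmonic Maa\ss{} triplet of $\Gamma_3$ is a real vector in a suitable basis. We use this fact to obtain an exactly solvable version of the non-supersymmetric left-right asymmetric model of Kumar and Das, with seven real couplings in place of ten complex ones. For every modulus $\tau$, the heavy neutrinos have an approximate $U(1)$ symmetry. It produces a quasi-Dirac pair and protects the form of the light neutrino mass matrix against loop corrections. We give necessary and sufficient conditions for a mass matrix to arise in the model, and we reconstruct $\tau$ and the couplings from it. The Dirac and Majorana phases obey relations that are exact in the deviation of $\theta_{23}$ from $45^\circ$. For a lightest mass below $5$~meV they give $262^\circ\le\delta_{CP}\le276^\circ$ for normal hierarchy and $\delta_{CP}=270^\circ\pm1^\circ$ for inverted hierarchy, up to CP conjugation. The effective Majorana mass then lies within $0.04$~meV of its largest possible value. We also derive closed expressions for $\mu\to e\gamma$, $\tau\to e\gamma$ and the baryon asymmetry. In the flavored Boltzmann approximation the observed asymmetry is obtained with a $3$~TeV pair for both hierarchies, compared with $50$--$2000$~TeV in the original model.
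\end{abstract}
\maketitle

\section{Introduction}

Neutrino oscillations show that at least two neutrinos are massive, which the Standard Model (SM) cannot explain. The three mixing angles and two mass splittings are now well measured \cite{NuFIT}. The lightest mass and the CP phases remain unknown, and the choice between normal hierarchy (NH) and inverted hierarchy (IH) is not settled.

The SM also fails to account for the baryon asymmetry of the universe (BAU) \cite{Planck},
\begin{equation}\label{etaobs}
\eta_B=(6.12\pm0.04)\times10^{-10}.
\end{equation}
Heavy neutrino decays can generate it at the TeV scale if two of the heavy states are nearly degenerate \cite{PU}. The inverse seesaw mechanism supplies such pairs. However, the same parameter then controls both their splitting and the light masses, and the resulting asymmetry is generically too small \cite{Agashe}. Neutrinoless double beta ($0\nu\beta\beta$) decay and lepton flavor violation (LFV) give further tests of such models.

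Modular symmetry relates these phenomena by making the Yukawa couplings functions of one modulus $\tau$ \cite{Feruglio}. Without supersymmetry, these functions may be polyharmonic Maa\ss{} forms \cite{QD,QLD}. Kumar and Das \cite{KD} built a left-right asymmetric model from the weight-zero forms of $\Gamma_3\cong A_4$. It has ten complex couplings in the neutral lepton sector. They reported agreement with oscillation data, and successful resonant leptogenesis for heavy masses of $200$--$2000$~TeV (NH) and $50$--$100$~TeV (IH). They gave no prediction for the CP phases.

Leptogenesis with polyharmonic forms has since been studied in several other models \cite{BDM,ZR,TV,Li,Adarsh}. The closest to ours is the type-I seesaw model of Ref.~\cite{BDM}. It uses the same $A_4$ representations with weight $-2$ forms, and finds $\delta_{CP}$ near $270^\circ$ and leptogenesis near $10^3$~TeV for NH. TeV-scale leptogenesis has been reported in an $A_5'$ inverse seesaw model \cite{ZR}. To our knowledge, the viable regions of all these models have been located by numerical scans, which do not tell us whether a correlation holds throughout the parameter space.

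In this work we keep the fields and charges of Ref.~\cite{KD} and identify a symmetry limit in which the model can be solved. We determine exactly which light neutrino mass matrices it produces, derive its predictions for the CP phases, and express the BAU through low-energy data and three mass parameters. The mass matrix turns out to be a rescaled form of the $\mu$--$\tau$ reflection texture \cite{HS,BMV,GL}. Such rescalings are familiar from renormalization group running, where the analytic results known to us are of first order in the rescaling \cite{LX,Zhou,Xing}. We solve the problem to all orders.

Section~\ref{S2} recalls the framework, and Section~\ref{S3} defines and solves the model. Sections~\ref{S4}, \ref{S5} and \ref{S6} treat $0\nu\beta\beta$ decay, LFV and leptogenesis. Section~\ref{S7} evaluates the formulas with current data, and Section~\ref{S8} concludes. The required properties of the Maa\ss{} forms are derived in Appendix~\ref{A1}.

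\section{Left-Right Asymmetric model and Extended inverse seesaw mechanism}\label{S2}

After D-parity and $SU(2)_R$ are broken, the electroweak group is $SU(2)_L\times U(1)_R\times U(1)_{B-L}$ \cite{CMP}. The scalars $\Delta_R$ and $\chi_R$ break it to the SM group through their vacuum expectation values $v_R$ and $v'$. The doublet $\Phi$ has $v=174$~GeV. With three right-handed neutrinos $N$ and three sterile fermions $S$, the mass matrix in the basis $(\nu_L^c,N,S)$ is
\begin{equation}
\mathcal M=\begin{pmatrix}0&M_D&0\\ M_D^T&M_R&M_N^T\\ 0&M_N&M_S\end{pmatrix}.
\end{equation}
To second order in $M_D$, the tree-level light neutrino mass matrix is
\begin{equation}\label{seesaw}
m=M_D\,\kappa\,M_D^T,\qquad \kappa=(M_N^TM_S^{-1}M_N-M_R)^{-1}.
\end{equation}

Loops with $Z$ and Higgs bosons add a term of order $10^{-2}M_D^2M_R/M_N^2$, which does not vanish with $M_S$ \cite{DP,LPW}. For $M_D\sim1$~GeV and $M_R\sim M_N\sim1$~TeV, the scales used in Ref.~\cite{KD}, this term is generically of order $10$~keV. We therefore work with negligible $M_R$. This choice is technically natural, since a lepton number is restored when $M_R$ and $M_S$ vanish.

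The charged lepton mass matrix is diagonal in this model. We write $m=U\hat mU^T$, where $\hat m=\mathrm{diag}(m_1,m_2,m_3)$ and $U$ is the PMNS matrix including all phases. We use the standard angles $\theta_{ij}$ and phase $\delta_{CP}$, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. The data are collected in Table~\ref{T1}.

\begin{table}[ht]
\begin{tabular}{|c|c|c|}\hline
Oscillation parameter&NH&IH\\ \hline
$\sin^2\theta_{12}$&$0.3039$&$0.3034$\\
$\sin^2\theta_{13}$&$0.02240$&$0.02245$\\
$\sin^2\theta_{23}$&$0.480\ (0.441\to0.581)$&$0.553\ (0.443\to0.587)$\\
$\delta_{CP}/^\circ$&$207\ (117\to406)$&$287\ (209\to346)$\\
$\Delta m^2_{21}/10^{-5}\,\mathrm{eV}^2$&$7.451$&$7.438$\\
$\Delta m^2_{3l}/10^{-3}\,\mathrm{eV}^2$&$+2.514$&$-2.526$\\ \hline
\end{tabular}
\caption{Best-fit values and, in brackets, $3\sigma$ ranges from NuFit 7.0 with ATM-IC23 \cite{NuFIT}. Here $l=1$ for NH and $l=2$ for IH.}\label{T1}
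\end{table}

\section{The Model}\label{S3}

As in Ref.~\cite{KD}, all fields have modular weight zero. The lepton doublets transform as $1,1',1''$ under $A_4$, the fields $N$ and $S$ are triplets, and the scalars are trivial singlets. We use minimal kinetic terms and treat $\tau$ as a constant background. In terms of the weight-zero triplet $(Y_1,Y_2,Y_3)$, the invariant mass matrices are \cite{KD}
\begin{equation}
M_D=vD\begin{pmatrix}Y_1&Y_3&Y_2\\ Y_3&Y_2&Y_1\\ Y_2&Y_1&Y_3\end{pmatrix},\qquad
\begin{aligned}
M_R&=v_R(q_5\Pi+q_4Y_S),\\
M_N&=v'(q_8\Pi+q_6Y_S+q_7Y_A),\\
M_S&=g_1\Pi+g_2Y_S,
\end{aligned}
\end{equation}
where $D=\mathrm{diag}(q_e,q_\mu,q_\tau)$ contains the couplings called $q_{1,2,3}$ there, and
\begin{equation}
\Pi=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\quad
Y_S=\begin{pmatrix}2Y_1&-Y_3&-Y_2\\-Y_3&2Y_2&-Y_1\\-Y_2&-Y_1&2Y_3\end{pmatrix},\quad
Y_A=\begin{pmatrix}0&Y_3&-Y_2\\-Y_3&0&Y_1\\Y_2&-Y_1&0\end{pmatrix}.
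\end{equation}
We impose generalized CP symmetry, which makes all couplings real \cite{QD}, and we take real vacuum expectation values. The modulus is then the only source of leptonic CP violation. Our model is the region
\begin{equation}\label{limit}
q_4=q_5=q_6=0,\qquad |g_2|\ll|g_1|.
\end{equation}

\subsection{Symmetry of the heavy neutrinos}

The form $Y_1$ is real and $Y_3=Y_2^*$ (Appendix~\ref{A1}). With $\omega=e^{2\pi i/3}$, the three numbers
\begin{equation}\label{ydef}
y_j=\frac{Y_1+\omega^{-j}Y_2+\omega^{j}Y_3}{\sqrt3},\qquad j=0,1,2,
\end{equation}
are therefore real. We put $n=y/|y|$ and $p_j=n_j^2$.

We rotate both $N$ and $S$ by the unitary matrix $W_{jk}=\omega^{jk}/\sqrt3$, for which $W^T\Pi W=1$ and $\det W=-i$. The mass matrices become
\begin{equation}\label{real}
(M_D)_{\alpha j}=v|y|\,q_\alpha\,\omega^{-\alpha j}n_j,\qquad
M_N=M_0+M_A\,J,\qquad M_S=g_1+\sqrt3\,|y|g_2\,B.
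\end{equation}
Here $\alpha=0,1,2$ stands for $e,\mu,\tau$, and
\begin{equation}
J_{jk}=-i\sum_l\epsilon_{jkl}n_l,\qquad B_{jk}=\sum_l|\epsilon_{jkl}|\,n_l,\qquad M_0=v'q_8,\qquad M_A=v'q_7|y|.
\end{equation}
We assume $0<|M_A|<|M_0|$. Field redefinitions and the choice of orientation of $n$ then make $M_0$, $M_A$, $g_1$ and $q_\alpha$ positive. We define $M_\pm=M_0\pm M_A$.

The matrix $J$ generates rotations about $n$. For $g_2=0$, the heavy sector is thus invariant under a common rotation of $N$ and $S$ about $n$, whatever the values of $\tau$ and $q_7$. We call this symmetry $U(1)_n$. It is broken only by $q_\alpha$, $q_4$, $q_6$ and $g_2$, so it is technically natural for these couplings to be small together.

We neglect $g_2/g_1$ in the light sector; it will be of order $10^{-8}$. Since $J^T=-J$ and $J^2=1-nn^T$, Eq.~\eqref{seesaw} gives
\begin{equation}\label{kappa}
\kappa=\kappa_\parallel\,nn^T+\kappa_\perp(1-nn^T),
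\end{equation}
with
\begin{equation}\label{tree}
\kappa_\parallel=\frac{g_1}{M_0^2},\qquad \kappa_\perp=\frac{g_1}{M_+M_-},\qquad
R\equiv\frac{\kappa_\parallel}{\kappa_\perp}=1-\frac{M_A^2}{M_0^2}.
\end{equation}

The form \eqref{kappa} is radiatively stable. To see this, treat $M_D$ as a spurion. At second order in $M_D$, the Weinberg operator has coefficient $M_D\kappa M_D^T$, where $\kappa$ is a symmetric tensor invariant under $U(1)_n$. Every such tensor has the form \eqref{kappa}. The heavy sector is also invariant under complex conjugation combined with a reflection in a plane containing $n$, because each operation reverses $J$. Hence $\kappa_\parallel$ and $\kappa_\perp$ remain real. This argument holds to all orders in the gauge, scalar and singlet couplings. The one-loop running due to the charged lepton Yukawa couplings only rescales the $q_\alpha$. Loops therefore correct the values \eqref{tree} but preserve the relations among observables derived below.

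\subsection{Exact solution for the light neutrino mass matrix}

Let
\begin{equation}\label{bdef}
b=\sum_j\omega^{-j}p_j=\frac{Y_2^2+2Y_1Y_3}{Y_1^2+2Y_2Y_3},\qquad \rho=|b|.
\end{equation}
Then $p_j=[1+2\Re(\omega^jb)]/3$, and so
\begin{equation}\label{sym}
3(p_0p_1+p_1p_2+p_2p_0)=1-\rho^2,\qquad 27p_0p_1p_2=1-3\rho^2+2\Re b^3.
\end{equation}
Inserting Eqs.~\eqref{real} and \eqref{kappa} into Eq.~\eqref{seesaw}, we obtain
\begin{equation}\label{mnu}
m=v^2|y|^2\kappa_\perp\,D\left[R\begin{pmatrix}1&b&b^*\\ b&b^2&\rho^2\\ b^*&\rho^2&b^{*2}\end{pmatrix}
+\begin{pmatrix}0&0&0\\0&b^*-b^2&1-\rho^2\\0&1-\rho^2&b-b^{*2}\end{pmatrix}\right]D.
\end{equation}
The data require $0<\rho<1$, because $\nu_e$ decouples for $\rho=0$ and $m$ has rank one for $\rho=1$.

To eliminate $D$, we use ratios that are unchanged when the lepton fields are rescaled, in the spirit of Ref.~\cite{Chen}. We define
\begin{equation}
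\tilde m_{\alpha\beta}=m_{\alpha\beta}-\frac{m_{e\alpha}m_{e\beta}}{m_{ee}},\quad
w=\frac{\tilde m_{\mu\mu}m_{e\tau}}{\tilde m_{\mu\tau}m_{e\mu}},\quad
w'=\frac{\tilde m_{\tau\tau}m_{e\mu}}{\tilde m_{\mu\tau}m_{e\tau}},\quad
x=\frac{m_{e\mu}m_{e\tau}}{m_{ee}\tilde m_{\mu\tau}}.
\end{equation}
Our first result is the following. \emph{Up to rephasing of the lepton fields, a matrix has the form \eqref{mnu}, for some $\tau$ with $0<\rho<1$ and some $0<R<1$, if and only if these ratios exist and satisfy}
\begin{equation}\label{iff}
w'=w^*,\qquad \Im x=0,\qquad |w|\le1,\qquad \Re w<\frac12,\qquad 0<x<\frac{|w|^2}{1-2\Re w}.
\end{equation}
\emph{The parameters are then}
\begin{equation}\label{inverse}
\rho=\frac{|w|}{|1-w|},\qquad b^3=\frac{\rho^2w^*}{1-w},\qquad R=\frac{1-\rho^2}{\rho^2}\,x,\qquad
\frac{q_{\mu,\tau}}{q_e}=\frac{|m_{e\mu,e\tau}|}{\rho\,|m_{ee}|}.
\end{equation}

For necessity, note that $\tilde m$ is the second term of Eq.~\eqref{mnu}. Therefore
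\begin{equation}\label{wb}
w=w'^*=\frac{b^{*3}/\rho^2-\rho^2}{1-\rho^2},\qquad x=\frac{R\rho^2}{1-\rho^2},\qquad
1-|w|^2=\frac{27p_0p_1p_2}{(1-\rho^2)^2}.
\end{equation}
The first relation gives $\rho^2=|\rho^2+w(1-\rho^2)|^2$, which reduces to $\rho|1-w|=|w|$. Equation~\eqref{inverse} follows. The inequalities in Eq.~\eqref{iff} express $p_0p_1p_2\ge0$, $\rho<1$ and $0<R<1$, respectively.

For sufficiency, define $b$ and $R$ by Eq.~\eqref{inverse}, so that Eq.~\eqref{wb} holds. The real numbers $p_j=[1+2\Re(\omega^jb)]/3$ sum to one. By Eqs.~\eqref{sym} and \eqref{wb}, their other two elementary symmetric functions are non-negative, so no $p_j$ is negative. Appendix~\ref{A1} shows that every unit vector $n$ with $b\ne0$ is attained at some $\tau$, and it constructs this $\tau$. Finally, two matrices with the same $(w,w',x)$ differ only by $m\to D'mD'$ with $D'$ diagonal. Indeed, one can choose $D'$ to match their first rows, and the three ratios then fix the remaining entries. The moduli of $D'$ determine the $q_\alpha$, and its phases are unphysical.

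The matrix \eqref{mnu} depends on six real parameters. The equalities in Eq.~\eqref{iff} are three real sum rules, and they contain neither $\tau$ nor any coupling.

\subsection{CP phases}

We now turn the sum rules into predictions. Let $r=q_\mu/q_\tau=e^{\chi}$ and
\begin{equation}
Q=\begin{pmatrix}1&0&0\\0&0&r\\0&1/r&0\end{pmatrix},\qquad T=U^TQU,\qquad O=\hat m^{-1/2}\,T\,\hat m^{1/2}.
\end{equation}
We take all $m_i>0$; the case of a massless neutrino follows by continuity. Equation~\eqref{real} gives $M_D^*=QM_D$. For $r=1$ this is $\mu$--$\tau$ reflection symmetry, which here holds for every $\tau$.

The matrix $Qm=M_D^*\kappa M_D^T$ is Hermitian and positive. The same is then true of $T\hat m=U^T(Qm)U^*$ and of $O$. From $Q^2=1$ we get $TT^*=1$, and hence $OO^*=1$. It follows that $\det O=1$. Since $\det O=-(\det U)^2$, we have $\det U=\pm i$.

Below, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. We write $O=O_R+iO_I$, with $O_R$ real, symmetric and positive, and $(O_I)_{ij}=-(O_I)_{ji}=a_k$. The real part of $OO^*=1$ reads $O_R^2=1+|a|^2-aa^T$. Its positive square root is
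\begin{equation}\label{OR}
O_R=\sqrt{1+|a|^2}-\frac{aa^T}{1+\sqrt{1+|a|^2}}.
\end{equation}
Unitarity of $U$ gives
\begin{equation}
T_{ij}-T_{ji}=2\sinh\chi\,(U_{\mu i}U_{\tau j}-U_{\mu j}U_{\tau i})=2\sinh\chi\,\det U\;U_{ek}^*.
\end{equation}
We insert $T_{ij}=\sqrt{m_i/m_j}\,O_{ij}$ and separate the imaginary and real parts:
\begin{equation}\label{ak}
\begin{aligned}
(m_i+m_j)\,a_k&=\pm2\sinh\chi\,\sqrt{m_im_j}\,\Re U_{ek},\\
(m_i-m_j)(O_R)_{ij}&=\pm2\sinh\chi\,\sqrt{m_im_j}\,\Im U_{ek}.
\end{aligned}
\end{equation}
Combining these with Eq.~\eqref{OR}, we find the exact relation
\begin{equation}\label{majorana}
\Im U_{ek}=\mp\frac{2\sinh\chi}{1+\sqrt{1+|a|^2}}\,\Lambda_k\Re U_{ei}\Re U_{ej},\qquad
\Lambda_k=\frac{m_k(m_i-m_j)}{(m_i+m_k)(m_j+m_k)}.
\end{equation}
This governs the Majorana phases. It also holds at $\chi=0$, where $O=1$ and the $U_{ek}$ are real. In particular,
\begin{equation}\label{imbound}
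|\Im U_{ek}|\le|\sinh\chi\,\Lambda_kU_{ei}U_{ej}|.
\end{equation}

For the Dirac phase, put $\Delta_i=|U_{\mu i}|^2-|U_{\tau i}|^2$ and $\zeta_{ij}=(m_i-m_j)/(m_i+m_j)$. The definition of $T$ gives $(TT^\dagger-T^\dagger T)_{ii}=2\Delta_i\sinh2\chi$. On the other hand, Eq.~\eqref{ak} gives
\begin{equation}
|T_{ij}|^2-|T_{ji}|^2=4\sinh^2\!\chi\;\zeta_{ij}u_k,\qquad u_k\equiv(\Re U_{ek})^2+\frac{(\Im U_{ek})^2}{\zeta_{ij}^2}.
\end{equation}
Equating the two expressions yields
\begin{equation}\label{Delta}
\Delta_i=\tanh\chi\,(\zeta_{ij}u_k+\zeta_{ik}u_j).
\end{equation}
By Eq.~\eqref{imbound}, the $u_k$ are close to the measured $|U_{ek}|^2$:
\begin{equation}\label{ubound}
0\le u_k-|U_{ek}|^2\le\tfrac14\sinh^2\!\chi\,|U_{ei}U_{ej}|^2(1-\zeta_{ik}^2)(1-\zeta_{jk}^2).
\end{equation}
The right-hand side vanishes if the lightest neutrino is massless.

In the standard parametrization,
\begin{equation}
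\Delta_3=-c_{13}^2\cos2\theta_{23},\qquad
\Delta_1=(s_{12}^2-c_{12}^2s_{13}^2)\cos2\theta_{23}+s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta_{CP}.
\end{equation}
The cases $i=3$ and $i=1$ of Eq.~\eqref{Delta} therefore give our second result,
\begin{equation}\label{chi}
\tanh\chi=-\frac{c_{13}^2\cos2\theta_{23}}{\zeta_{31}u_2+\zeta_{32}u_1},
\end{equation}
\begin{equation}\label{delta}
\cos\delta_{CP}=C\cot2\theta_{23},\qquad
C=\frac{1}{s_{13}\sin2\theta_{12}}\left[c_{13}^2\,\frac{\zeta_{31}u_2+\zeta_{21}u_3}{\zeta_{31}u_2+\zeta_{32}u_1}-s_{12}^2+c_{12}^2s_{13}^2\right].
\end{equation}
No expansion in $\chi$, $\theta_{13}$ or the mass ratios has been made. The sign of $\sin\delta_{CP}$ is reversed by $\tau\to-\tau^*$.

\section{Neutrinoless double beta decay}\label{S4}

In our phase convention $m_{ee}=\sum_km_kU_{ek}^2$ is real and positive, so
\begin{equation}\label{mee}
m_{ee}=\sum_km_k\left[|U_{ek}|^2-2(\Im U_{ek})^2\right].
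\end{equation}
Equation~\eqref{imbound} then gives
\begin{equation}\label{meebound}
0\le\sum_km_k|U_{ek}|^2-m_{ee}\le2\sinh^2\!\chi\sum_km_k\Lambda_k^2|U_{ei}U_{ej}|^2.
\end{equation}
The first sum is the largest effective mass allowed by any choice of Majorana phases. Since $\chi$ is limited by the measured $\theta_{23}$, the model lies at the upper edge of the usual band.

The non-standard contributions are negligible. The electron row of $M_D$ is parallel to $n$, so the electron couples only to the heavy states along $n$, whose masses are close to $M_0$. Their exchange changes $m_{ee}$ by a relative amount of order $|p|^2/M_0^2$, where $|p|\sim100$~MeV is the virtual momentum. Amplitudes involving $W_R$, including the $\lambda$ and $\eta$ diagrams considered in Ref.~\cite{KD}, carry at least a factor $M_W^2/M_{W_R}^2$. We will take $v_R\sim10^4$~TeV, for which this factor is at most of order $10^{-10}$.

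\section{Lepton Flavor Violating Processes}\label{S5}

For heavy neutrinos well above $M_W$, the one-loop branching ratio reduces to \cite{IP}
\begin{equation}
Br(l_\alpha\to l_\beta\gamma)=\frac{3\alpha_{em}}{8\pi}\,|\Theta_{\alpha\beta}|^2\,Br(l_\alpha\to l_\beta\nu\bar\nu),\qquad
\Theta=M_D(M_N^{-2}+\kappa^2)M_D^\dagger,
\end{equation}
where $\Theta$ is the light-heavy mixing matrix times its adjoint. Only the direction $n$ contributes to the electron row. Comparing with Eq.~\eqref{seesaw}, we find $|\Theta_{e\beta}|=(1+g_1^2/M_0^2)|m_{e\beta}|/g_1$. For $g_1\ll M_0$ this gives
\begin{equation}\label{lfv}
Br(\mu\to e\gamma)=\frac{3\alpha_{em}}{8\pi}\frac{|m_{e\mu}|^2}{g_1^2},\qquad
\frac{Br(\tau\to e\gamma)}{Br(\mu\to e\gamma)}=\frac{Br(\tau\to e\nu\bar\nu)}{r^2}\simeq\frac{0.178}{r^2}.
\end{equation}
The first rate is independent of the heavy masses. The ratio is fixed by light neutrino data through Eq.~\eqref{chi}.

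\section{Resonant Leptogenesis}\label{S6}

Leptogenesis from a pair protected by an approximate symmetry is a known mechanism \cite{PU,BHJ}. Here the symmetry is $U(1)_n$, and the flavor structure of its breaking is fixed by the Maa\ss{} triplet. The light masses are set by $g_1$, while the splitting of the pair is set by $g_2$.

Let $P=1-nn^T$. We choose a right-handed orthonormal basis $(e_1,e_2,n)$ such that $PBPe_a=B_ae_a$ for $a=1,2$. The vectors $e_\pm=(e_1\pm ie_2)/\sqrt2$ satisfy $Je_\pm=\pm e_\pm$. We expand $N=N_+e_++N_-e_-+N_0n$, and likewise $S$. For $g_2=0$ the mass terms are
\begin{equation}
-\mathcal L=M_0S_0N_0+\tfrac12g_1S_0^2+\begin{pmatrix}N_+&S_+\end{pmatrix}\begin{pmatrix}0&M_+\\ M_-&g_1\end{pmatrix}\begin{pmatrix}N_-\\ S_-\end{pmatrix}+h.c.
\end{equation}
The fields charged under $U(1)_n$ form two exact Dirac fermions, although $g_1\ne0$. We work to leading order in
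\begin{equation}
\vartheta=\frac{g_1M_+}{M_+^2-M_-^2}\ll1.
\end{equation}
The lighter fermion has mass $M=M_-$ and components $\psi_+=S_+-\vartheta N_+$ and $\psi_-=N_--\vartheta(M_-/M_+)S_-$. By Eq.~\eqref{tree}, the light neutrino data fix the heavy mass ratios:
\begin{equation}\label{spectrum}
M_-:M_0:M_+=(1-\sqrt{1-R}):1:(1+\sqrt{1-R}).
\end{equation}

The $g_2$ term splits this fermion into two Majorana states, defined by $\psi_\pm=(\psi_1\mp i\psi_2)/\sqrt2$. To first order, $M_1-M_2=\sqrt3|y|g_2(B_1-B_2)/2$. We have
\begin{equation}
B_1+B_2=-n^TBn=-6n_0n_1n_2,\qquad B_1B_2=n^T\mathrm{adj}(B)\,n=4(p_0p_1+p_1p_2+p_2p_0)-1.
\end{equation}
With Eq.~\eqref{sym}, these give $(B_1-B_2)^2=\frac43(\rho^2+2\Re b^3)$. The splitting is therefore
\begin{equation}\label{split}
\Delta M=|M_1-M_2|=|g_2|\,|y|\sqrt{\rho^2+2\Re b^3}.
\end{equation}

The Yukawa couplings of $\psi_\pm$ are $h_+=-\vartheta M_De_+/v$ and $h_-=M_De_-/v$. Those of the mass eigenstates are $h_1=(h_++h_-)/\sqrt2$ and $h_2=(h_+-h_-)/(i\sqrt2)$. With $f_\pm=\sum_j\omega^{-j}n_j(e_\pm)_j$, we have
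\begin{equation}
h_+=-\vartheta|y|\,(0,\;q_\mu f_+,\;q_\tau f_-^*)^T,\qquad h_-=|y|\,(0,\;q_\mu f_-,\;q_\tau f_+^*)^T.
\end{equation}
Let $\hat p=\mathrm{diag}(p_0,p_1,p_2)$. Using $n\cdot e_a=0$ and $e_1\times e_2=n$, we find
\begin{equation}
|f_\pm|^2=\tfrac12(1-\rho^2)(1\pm\gamma),\qquad \gamma=\frac{3\sqrt3\,n_0n_1n_2}{1-\rho^2},\qquad
\Im(f_-^*f_+)=\tfrac32\,e_1^T\hat p\,e_2.
\end{equation}
The last matrix element follows from
\begin{equation}
(B_1-B_2)\,e_1^T\hat p\,e_2=e_1^T(BP\hat p-\hat pPB)e_2=e_1^T[B,\hat p]\,e_2-n\cdot(Bn\times\hat pn).
\end{equation}
The commutator term equals $\sum_{\rm cyc}p_l(p_k-p_j)=0$. The remaining term is a Vandermonde determinant, equal to $2(p_1-p_0)(p_2-p_0)(p_2-p_1)$, with modulus $4|\Im b^3|/(3\sqrt3)$.

The two combinations that enter the CP asymmetry are
\begin{equation}\label{imre}
\Im(h_{\alpha1}^*h_{\alpha2})=\tfrac12\left(|h_{\alpha-}|^2-|h_{\alpha+}|^2\right),\qquad
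\Re(h^\dagger h)_{12}=\Im(h_-^\dagger h_+).
\end{equation}
The preceding formulas give
\begin{equation}\label{xi}
\frac{|\Re(h^\dagger h)_{12}|}{h_-^\dagger h_-}=\frac{\vartheta\,\xi}{1-\gamma\tanh\chi},\qquad
\xi=\frac{2|\Im b^3|}{(1-\rho^2)\sqrt{\rho^2+2\Re b^3}}.
\end{equation}

We work in the regime $\Gamma\ll\Delta M\ll M$, where $\Gamma$ is the decay width. No resonance regulator is then needed. The self-energy contribution of Ref.~\cite{CRV}, summed over the pair and with the sign appropriate to $B-L$, is
\begin{equation}
\epsilon_\alpha=\frac{M\,\Im(h_{\alpha1}^*h_{\alpha2})\Re(h^\dagger h)_{12}}{8\pi(M_2-M_1)}\left[\frac1{(h^\dagger h)_{11}}+\frac1{(h^\dagger h)_{22}}\right].
\end{equation}
The washout parameters are
\begin{equation}\label{K}
K_\alpha=\frac{(|h_{\alpha+}|^2+|h_{\alpha-}|^2)M}{8\pi H},\qquad H=\frac{1.66\sqrt{g_*}\,M^2}{M_{pl}},\qquad g_*=106.75.
\end{equation}
For $\vartheta^2\ll1-|\gamma|$ we may drop $|h_{\alpha+}|^2$, and the square bracket becomes $4/(h_-^\dagger h_-)$. Equations~\eqref{imre} and \eqref{xi} then give
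\begin{equation}\label{ratio}
\frac{\epsilon_\mu}{K_\mu}=\frac{\epsilon_\tau}{K_\tau}=\pm\frac{2\vartheta\,\xi}{1-\gamma\tanh\chi}\,\frac{H}{\Delta M}.
\end{equation}
The two flavors contribute with the same sign, and the overall size of the Yukawa couplings has cancelled.

At TeV temperatures the lepton flavors evolve separately. Let $z=M/T$, and let $n_\alpha$ be the $B/3-L_\alpha$ asymmetry in a comoving volume that initially contains one relativistic heavy neutrino of each species. For $K_\alpha\gg1$, the Boltzmann equations with decays and inverse decays reduce to \cite{BDP,BDB}
\begin{equation}
\frac{dn_\alpha}{dz}=\frac{K_\alpha z^3\mathcal K_1(z)}{4}\left(\frac{2\epsilon_\alpha}{K_\alpha z}-n_\alpha\right),
\end{equation}
where $\mathcal K_1$ is a modified Bessel function. The asymmetry follows $2\epsilon_\alpha/(K_\alpha z)$ until inverse decays freeze out at $z_\alpha\simeq2+4K_\alpha^{0.13}e^{-2.5/K_\alpha}$. The final value is $\eta_B=0.96\times10^{-2}\sum_\alpha n_\alpha$ \cite{BDP,BDB}. Our third result is thus
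\begin{equation}\label{bau}
|\eta_B|\simeq3.84\times10^{-2}\,\frac{\vartheta\,\xi}{1-\gamma\tanh\chi}\left(\frac1{z_\mu}+\frac1{z_\tau}\right)\frac{H}{\Delta M}.
\end{equation}
The sign of $\eta_B$ is reversed by $g_2\to-g_2$. The quantities $\xi$, $|\gamma|$ and $\chi$ are fixed by the light neutrino mass matrix.

The heavier Dirac fermion also couples only to $\mu$ and $\tau$, so the lighter pair erases the asymmetry it produces. The two states along $n$ do couple to the electron. Their Yukawa vectors are proportional with an imaginary ratio, so they generate no asymmetry by interfering with each other. Their remaining contribution is not resonant and is negligible for the small couplings found below.

Three conditions limit the use of Eq.~\eqref{bau}. First, freeze-out must occur before sphalerons decouple at $T\simeq132$~GeV \cite{sphaleron}. Second, radiative and thermal splittings must be small compared with $\Delta M$. Near freeze-out they are at most of order $\Gamma$, up to a logarithm. Third, $Z'$ exchange must not compete with the decays \cite{Zprime}. Its rate is of order $T^5/v_R^4$. We take $v_R\sim v'\sim10^4$~TeV, with all non-SM bosons at or above this scale, so that the rate is below $\Gamma$ for $T\lesssim M$.

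Equation~\eqref{bau} omits spectator processes and thermal corrections to the rates. We expect them to change its coefficient by a factor of order one, which we have not computed. Since $\eta_B\propto1/g_2$, such a factor changes the inferred $g_2$ and leaves the other results intact.

\section{Numerical Analysis}\label{S7}

All numbers below come from substituting the data of Table~\ref{T1} into the preceding formulas. No scan is involved. We keep $\theta_{12}$, $\theta_{13}$ and the mass splittings at their best-fit values and choose $\sin\delta_{CP}<0$. The conjugate solutions near $90^\circ$ lie outside the $3\sigma$ ranges.

\subsection{Parameter space of the Dirac phase}

We let $\theta_{23}$ vary over its $3\sigma$ range and the lightest mass over $0$--$5$~meV. Since $u_k\ge|U_{ek}|^2$, Eq.~\eqref{chi} gives $|\tanh\chi|<0.23$ for both hierarchies. Equation~\eqref{ubound} then gives $u_k-|U_{ek}|^2<6\times10^{-4}$. Replacing $u_k$ by $|U_{ek}|^2$ therefore changes $C$ by less than $0.01$.

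For NH, $\zeta_{21}/\zeta_{31}$ decreases and $\zeta_{32}/\zeta_{31}$ increases with $m_1$. Hence $C$ falls from $0.82$ at $m_1=0$ to $0.45$ at $m_1=5$~meV. For IH, $C\simeq0.06$ throughout. Every point of the model in this range thus satisfies
\begin{equation}\label{window}
262^\circ\le\delta_{CP}\le276^\circ\quad\text{(NH)},\qquad |\delta_{CP}-270^\circ|<1^\circ\quad\text{(IH)}.
\end{equation}
In both cases the lower octant of $\theta_{23}$ corresponds to $\delta_{CP}>270^\circ$.

\subsection{Yukawa couplings and modulus $\tau$}

We now construct one point for each hierarchy, with all five measured parameters at their best-fit values and a lightest mass of $1$~meV. Equations~\eqref{ak}, \eqref{majorana}, \eqref{chi} and \eqref{mee} give $a$, $U_{ek}$, $\chi$ and $m_{ee}$. The other entries of $m$ follow from $(mm^\dagger)_{ee}$, $\mathrm{tr}(Qm)$, $|\det m|$ and $(m^{-1})_{ee}$:
\begin{equation}
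\begin{aligned}
\sum_im_i^2|U_{ei}|^2&=m_{ee}^2+2m_{e\mu}m_{e\tau}\cosh\chi,&
\sum_im_i(O_R)_{ii}&=m_{ee}+2m_{\mu\tau}\cosh\chi,\\
m_1m_2m_3&=m_{ee}\tilde m_{\mu\tau}^2(1-|w|^2),&
m_{ee}\sum_i\frac{\Re (U_{ei}^2)}{m_i}&=1+\frac{2x(1-\Re w)}{1-|w|^2}.
\end{aligned}
\end{equation}
After rephasing so that the first row is real, the matrices are, in meV,
\begin{align}
m^{\rm NH}&=\begin{pmatrix}4.384&5.346&5.626\\ 5.346&11.625-16.627i&27.705\\ 5.626&27.705&12.877+18.419i\end{pmatrix},\\
m^{\rm IH}&=\begin{pmatrix}48.649&4.850&5.418\\ 4.850&-21.230-2.031i&25.931\\ 5.418&25.931&-26.495+2.534i\end{pmatrix}.
\end{align}
Both satisfy Eq.~\eqref{iff}. Equation~\eqref{inverse} and Appendix~\ref{A1} then give the parameters in Table~\ref{T2}, where we have chosen all $n_j>0$. As a check, inserting the tabulated $\tau$ into the series \eqref{series} reproduces $|y|$ and $n$.

\begin{table}[ht]
\begin{tabular}{|c|c|c|}\hline
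&NH&IH\\ \hline
$\sum m_\nu$, $m_{ee}$ (meV)&$59.8$, $4.38$&$100.8$, $48.6$\\
$\delta_{CP}$&$271.7^\circ$&$269.6^\circ$\\
$w$&$0.2579-0.8395i$&$-0.9553-0.0893i$\\
$x$, $r$&$0.3291$, $0.9501$&$0.02127$, $0.8951$\\ \hline
$b$&$0.7759+0.1109i$&$0.2645+0.4127i$\\
$R$&$0.2066$&$0.06725$\\
$n$&$(0.9223,\,0.1034,\,0.3725)$&$(0.7139,\,0.0830,\,0.6953)$\\
$|y|$&$0.3669$&$0.3475$\\
$\tau$&$-0.2270+1.0833i$&$-0.4920+1.0841i$\\ \hline
$M_0$, $M_+$ (TeV)&$27.45$, $51.9$&$87.7$, $172$\\
$(q_e,q_\mu,q_\tau)\times10^5$&$(1.80,\,2.80,\,2.95)$&$(20.2,\,4.11,\,4.60)$\\
$\vartheta$, $\xi$, $\gamma$&$0.0483$, $0.845$, $0.478$&$0.0145$, $0.514$, $0.282$\\
$K_\mu$, $K_\tau$&$100$, $315$&$530$, $1170$\\
$z_\mu$, $z_\tau$&$9.1$, $10.4$&$11.0$, $12.0$\\
$\Delta M$, $|g_2|$ (keV)&$6.5$, $15$&$1.0$, $34$\\ \hline
\end{tabular}
\caption{Reconstructed parameters at tree level, rounded. The last block uses $M=3$~TeV and $g_1=2.5$~TeV, with $g_2$ fixed by the BAU.}\label{T2}
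\end{table}

\subsection{Calculation of effective Majorana mass}

Over the range used for Eq.~\eqref{window}, the right-hand side of Eq.~\eqref{meebound} is below $0.04$~meV. As the lightest mass goes from $0$ to $5$~meV, the predicted $m_{ee}$ rises from $3.7$ to $7.5$~meV for NH and from $48.6$ to $49.0$~meV for IH. The cancellation that can make $m_{ee}$ vanish for NH does not occur. The IH value lies inside the range of KamLAND-Zen upper limits, $28$--$122$~meV, whose spread reflects the nuclear matrix elements \cite{KZ}.

\subsection{Calculation of Branching Ratio}

The ratio in Eq.~\eqref{lfv} is $0.20$ at the NH point and $0.22$ at the IH point. The MEG~II bound $Br(\mu\to e\gamma)<1.5\times10^{-13}$ \cite{MEG} requires $g_1\gtrsim0.4$~keV and implies $Br(\tau\to e\gamma)<4\times10^{-14}$. For the value of $g_1$ in Table~\ref{T2}, every entry of $\Theta$ is below $2\times10^{-11}$. All three radiative branching ratios, including that of $\tau\to\mu\gamma$, are then below $10^{-24}$.

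\subsection{Calculation of BAU}

For $M=3$~TeV we have $H=1.27\times10^{-11}$~GeV. Equations~\eqref{split} and \eqref{bau} give
\begin{equation}
|\eta_B|\simeq6\times10^{-10}\,\frac{15\ \mathrm{keV}}{|g_2|}\quad\text{(NH)},\qquad
|\eta_B|\simeq6\times10^{-10}\,\frac{34\ \mathrm{keV}}{|g_2|}\quad\text{(IH)}.
\end{equation}
The observed value \eqref{etaobs} is thus reached for both hierarchies. The conditions of Section~\ref{S6} are satisfied. The widths are $2.6$~eV (NH) and $11$~eV (IH), so $\Gamma/\Delta M\simeq4\times10^{-4}$ and $10^{-2}$. Freeze-out occurs at $T\gtrsim250$~GeV. The splitting does not have to be tuned to the width, and $|g_2|$ could be lowered tenfold without leaving this regime.

\section{Conclusion}\label{S8}

We have solved the modular left-right asymmetric model of Ref.~\cite{KD} in the CP-symmetric limit \eqref{limit}. Our findings are as follows.
\begin{itemize}
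\item Because the weight-zero triplet is real, its antisymmetric coupling leaves a $U(1)$ symmetry for every $\tau$. This symmetry explains the quasi-Dirac pair and makes the light neutrino sum rules radiatively stable.

\item Equation~\eqref{iff} decides whether a given mass matrix belongs to the model. Equation~\eqref{inverse} and Appendix~\ref{A1} reconstruct the couplings and $\tau$, and Eq.~\eqref{spectrum} gives the heavy mass ratios. The best-fit angles and splittings are reproduced for both hierarchies.

\item The CP phases obey Eqs.~\eqref{majorana} and \eqref{delta}. For a lightest mass below $5$~meV, $\delta_{CP}$ is nearly maximal and $m_{ee}$ is essentially at its upper limit. For NH the predicted phase is inside the present $3\sigma$ range but well above the best fit, so long-baseline experiments can exclude the model.

\item The BAU is given by Eq.~\eqref{bau}. It is reproduced with a $3$~TeV pair, against at least $200$~TeV (NH) and $50$~TeV (IH) in Ref.~\cite{KD} and about $10^3$~TeV in Ref.~\cite{BDM}.
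\end{itemize}

The light neutrino relations are exact consequences of Eq.~\eqref{kappa}, whereas the BAU has the accuracy of the standard flavored Boltzmann approximation. Our leptogenesis points place the new gauge bosons near $10^4$~TeV and give no observable LFV. We do not claim the smallest number of parameters among modular models, since the numerical fits of Refs.~\cite{QLD,ZR} use fewer. The advance is that the predictions are derived analytically, with controlled errors, and are protected by a symmetry.

\appendix
\section{Modular Group and Polyharmonic Maa\ss{} form}\label{A1}

A weight-zero polyharmonic Maa\ss{} form of level 3 is a harmonic function on the upper half plane that is invariant under $\Gamma(3)$ and grows at most polynomially at the cusps. These forms consist of a constant and one triplet of $\Gamma_3\cong A_4$. With $q=e^{2\pi i\tau}$ and $\sigma(k)=\sum_{d|k}d^{-1}$, the triplet is \cite{QD,QLD}
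\begin{equation}\label{series}
\begin{aligned}
Y_1&=\Im\tau-\frac{9\ln3}{4\pi}+\frac9\pi\sum_{k\ge1}[\sigma(k)-\sigma(3k)](q^k+\bar q^{\,k}),\\
Y_2&=Y_3^*=\frac9{2\pi}\sum_{k\ge0}\left[\sigma(3k+1)\,q^{k+1/3}+\sigma(3k+2)\,\bar q^{\,k+2/3}\right].
\end{aligned}
\end{equation}

These series can be summed, as expected from Kronecker's limit formula. We use the four Dedekind functions from which Ref.~\cite{Feruglio} built the weight-two forms, and define
\begin{equation}
\ell_\infty=\ln\left(\sqrt3\,|\eta(3\tau)|\right),\qquad \ell_j=\ln\left|\eta\Big(\frac{\tau+j}{3}\Big)\right|,\quad j=0,1,2.
\end{equation}
The product formula for $\eta$ gives $\ln|\eta(\tau)|=-\frac{\pi}{12}\Im\tau-\Re\sum_k\sigma(k)q^k$. We also have $\sigma(k/3)=4\sigma(k)-3\sigma(3k)$, where $\sigma$ vanishes on non-integers. Comparing coefficients with Eq.~\eqref{series}, we find
\begin{equation}
Y_1=\frac3{2\pi}(\ell_0+\ell_1+\ell_2-3\ell_\infty),\qquad Y_2=-\frac3\pi\sum_j\omega^{-j}\ell_j.
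\end{equation}
Equation~\eqref{ydef} then becomes $y=-\frac{3\sqrt3}{2\pi}\sum_a\ell_av_a$, where $a\in\{\infty,0,1,2\}$ and
\begin{equation}
v_\infty=(1,1,1),\quad v_0=(1,-1,-1),\quad v_1=(-1,-1,1),\quad v_2=(-1,1,-1).
\end{equation}
Since $v_a\cdot v_{a'}=4\delta_{aa'}-1$, the numbers $F_a=e^{6\ell_a}$ satisfy
\begin{equation}\label{Fa}
F_a\propto\exp\Big(-\frac{\pi}{\sqrt3}\,|y|\;n\cdot v_a\Big).
\end{equation}

We next determine which ratios of the $F_a$ occur. In Jacobi's identity $\eta^3=\sum_{k\ge0}(-1)^k(2k+1)q^{(2k+1)^2/8}$, we separate the terms with $3\,|\,2k+1$. This gives
\begin{equation}
\eta\Big(\frac{\tau+j}{3}\Big)^3=e^{i\pi j/12}\left[E-3\omega^j\eta(3\tau)^3\right],\qquad E=\eta(\tau/3)^3+3\eta(3\tau)^3.
\end{equation}
With $t=3\eta(3\tau)^3/E$, it follows that
\begin{equation}\label{Ft}
F_\infty:F_j=3|t|^2:|1-\omega^jt|^2,\qquad \frac3t=q^{-1/3}(1+5q-7q^2+\dots).
\end{equation}
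It is classical that $(\eta(\tau/3)/\eta(3\tau))^3=3/t-3$ is a Hauptmodul for $\Gamma(3)$ \cite{Sebbar}. Thus $t$ takes every value on the Riemann sphere except its four cusp values $0,1,\omega,\omega^2$.

Equation~\eqref{Ft} implies
\begin{equation}\label{quadric}
\Big(\sum_aF_a\Big)^2=3\sum_aF_a^2,\qquad t=-\frac{F_0+\omega^2F_1+\omega F_2}{F_0+F_1+F_2-F_\infty}.
\end{equation}
Four equal $F_a$ violate the first relation, so $y$ never vanishes. Conversely, take any four positive numbers that obey the first relation. It can be rewritten as
\begin{equation}
|F_0+\omega^2F_1+\omega F_2|^2=F_\infty(F_0+F_1+F_2-F_\infty).
\end{equation}
Hence the value of $t$ in Eq.~\eqref{quadric}, possibly infinite, reproduces their ratios through Eq.~\eqref{Ft}. Positivity excludes the cusp values, so these ratios occur at some $\tau$.

Finally, fix a unit vector $n$ and regard Eq.~\eqref{Fa} as a function of $|y|$. The ratio $\sum F_a^2/(\sum F_a)^2$ equals $1/4$ at $|y|=0$. As $|y|\to\infty$, it tends to the inverse of the number of vertices $v_a$ that minimize $n\cdot v_a$. This number is at most two, unless $n=v_a/\sqrt3$ for some $a$, in which case $b=0$. For $b\ne0$ the ratio therefore passes through $1/3$. At that value of $|y|$, Eq.~\eqref{quadric} gives $t$ and Eq.~\eqref{Ft} gives $\tau$. This proves the statement used in Section~\ref{S3}.

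\end{document}
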